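# The polyharmonic curve flow: an order-independent threshold, and convergence without curvature or length bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parkins and Wheeler proved that the polyharmonic flow of order $2p+2$ takes a closed plane curve to a circle if its oscillation of curvature $K_{osc}$ and its isoperimetric defect are small, depending on $p$. We improve this in two ways. First, for turning number one, the single condition $K_{osc}\le4$ suffices for every $p$. Second, for each $p$, both hypotheses can be replaced by a flatness condition on the image of the curve. This condition allows arbitrarily large $K_{osc}$ and arbitrarily large isoperimetric ratio. It holds for quasicircles of small dilatation and for convex curves of small isoperimetric defect. We also show that flatness cannot be omitted.

## 1. Introduction

A *curve* is a smooth immersion $\gamma:\mathbb R/2\pi\mathbb Z\to\mathbb C$. We write $s$ for arclength, $\nu=i\gamma_s$ for the normal, $\kappa$ for the curvature, $\bar\kappa$ for its mean, $L$ for the length and $A$ for the signed area. Set
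$$K_{osc}=L\int(\kappa-\bar\kappa)^2\,ds,\qquad I=\frac{L^2}{4\pi A}.$$
Let $p\ge1$ be an integer and put $d=2p+2$. We study the maximal solution, on $[0,T)$, of
$$\partial_t\gamma=(-1)^p(\partial_s^{2p}\kappa)\,\nu,\qquad\gamma(\cdot,0)=\gamma_0. \tag{PF}$$
The case $p=1$ is the curve diffusion flow. We say that $\gamma_0$ *flows to a circle* if $T=\infty$, every $\gamma(\cdot,t)$ is embedded, and, up to reparametrisation, the solution converges smoothly and exponentially fast to a simple circle of area $A(\gamma_0)$.

### Previous results

**General $p$.** Parkins and Wheeler [PW, Theorem 1] proved convergence to a circle when $K_{osc}(\gamma_0)<\varepsilon(p)$ and $I(\gamma_0)<e^{\varepsilon(p)/8\pi^2}$, for an unspecified $\varepsilon(p)>0$. Miura [M] proved that every immortal solution converges to a possibly multiply covered circle. He also extended the small-data theorem to symmetric multiply winding curves (see [MO] for $p=1$), and noted that the hypothesis on $I$ can be removed by decreasing $\varepsilon(p)$.

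**The case $p=1$.** Stability of the circle goes back to Elliott and Garcke [EG]. The best explicit condition I know is Wheeler's [W, Theorem 1.1 and the remarks after it]:
$$K_{osc}+4\pi^2\log I<2K^*\approx0.106 .$$
Miura and Wheeler [MW] show that $K_{osc}$ decreases to zero once it is sufficiently small. Stability is also known under small $C^{1+\alpha}$ perturbations; see [LSS, Theorem 5.2 and the remark after it]. Koch and Lamm [KL] treat entire graphs of small Lipschitz constant.

All of these stability results require the tangent to be uniformly close to that of a circle or a line. None gives a threshold valid for all $p$.

### New results

**Theorem 1.** *Let $\gamma_0$ have turning number one and $K_{osc}(\gamma_0)\le4$. Then, for every $p\ge1$, $\gamma_0$ flows to a circle, and $K_{osc}(t)\le2.1\,K_{osc}(0)$ for all $t$.*

Even for $p=1$, this threshold is more than 37 times the previous explicit one. The energy used in [PW] is not monotone below any threshold independent of $p$ (Remark 8).

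Call a set $\Gamma\subset\mathbb C$ *$(\varepsilon,\sigma)$-flat* if, for every $z\in\Gamma$ and $0<R\le\sigma$, the set $\Gamma\cap B(z,R)$ lies within distance $\varepsilon R$ of some line through $z$. The line may depend on $z$ and $R$. Call a curve *$\varepsilon$-round* if, after a similarity,

* it lies in the annulus $\{\,||z|-1|\le\varepsilon\,\}$ and has winding number one about $0$, and
* its image is $(\varepsilon,\varepsilon)$-flat.

**Theorem 2.** *For every $p\ge1$ there is $\varepsilon_1(p)>0$ such that every $\varepsilon$-round curve with $0<\varepsilon\le\varepsilon_1$ flows to a circle.*

**Corollary 3.** *For every $p\ge 1$ there are $Q_p>1$ and $\eta_p>0$ such that a positively oriented embedded curve flows to a circle in each of the following cases:*

1. *its image is $f(S^1)$ for a $Q_p$-quasiconformal homeomorphism $f$ of $\mathbb C$;*
2. *it is a polar graph $e^{h(\vartheta)+i\vartheta}$ with $\|h'\|_\infty\le\eta_p$;*
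3. *it is convex and $I\le1+\eta_p$.*

*Moreover, Theorem 2 applies to curves for which both $I$ and $K_{osc}$ are arbitrarily large.*

A curve of turning number one with small $K_{osc}$ is $C^1$-close to a circle, so case 2 already recovers the theorem of [PW].

Theorem 2 rests on a smoothing estimate that does not assume closeness to a circle.

**Theorem 4.** *There are $\varepsilon_0,C_0>0$, depending only on $p$, with the following property. If the image of $\gamma_0$ is $(\varepsilon,\sigma)$-flat with $0<\varepsilon\le\varepsilon_0$, then $T>\sigma^d$ and*
$$\|\partial_s^j\kappa(\cdot,t)\|_\infty\le C_0\,\varepsilon\,t^{-(j+1)/d}\qquad(0\le j\le2p,\quad 0<t\le\sigma^d).$$

Finally, flatness cannot be dropped from Theorem 2, even if one adds turning number one and a small isoperimetric defect.

**Theorem 5.** *For every $\eta>0$ there is a curve of turning number one, winding once around the annulus $\{||z|-1|\le\eta\}$, with $1<I<1+\eta$, for which $T<\infty$ for every $p\ge1$.*

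I do not claim that the constant 4 is optimal. The constants in Theorems 2 and 4 come from compactness and are not explicit.

**Methods and credit.** Theorem 1 uses a new Lyapunov function, which combines $K_{osc}$ with the $\ell^1$ norm of the Fourier coefficients of the tangent angle. Such Wiener norms are a known source of explicit thresholds for other equations; see for example [GM]. Theorem 4 is a higher-order analogue, for curves, of Hershkovits's smoothing of Reifenberg flat sets by mean curvature flow [H]. Its proof uses the classical blow-up-and-linearise scheme (compare [S]) and no maximum principle.

## 2. Known facts used

**(F1)** [PW, M] The problem (PF) has a unique maximal smooth solution. The area and turning number are constant, and $L'=-\int(\partial_s^p\kappa)^2ds$. Wirtinger's inequality then gives
$$K_{osc}\le-(2\pi)^{-2p}L^{2p+1}L'\le-(L^d)'.$$

**(F2)** [DKS, Theorem 3.1], [PW, Lemma 11]; see also [M, Section 2]. If $\int\kappa^2ds$ is bounded on $[0,T)$, then $T=\infty$.

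**(F3)** [M, Theorem 1.1] If $T=\infty$ and the turning number is one, the solution converges smoothly and exponentially fast, up to reparametrisation, to a simple circle.

**(F4)** Interior Schauder estimate [F, S]. Let $C^{1/2}$ be the Hölder space for the distance $|x-x'|+|t-t'|^{1/d}$. Suppose that a smooth function $g$ solves
$$g_t=(-1)^pa\,\partial_x^dg+F\quad\text{on }[-2\Lambda,2\Lambda]\times[\eta,1],$$
where $\frac12\le a\le2$ and $0<\eta<\frac12$. Then on $[-\Lambda,\Lambda]\times[2\eta,1]$ the $C^{1/2}$ norms of $g_t$ and of $\partial_x^kg$, $k\le d$, are at most $C(\|g\|_\infty+\|F\|_{C^{1/2}})$. The constant depends only on $p,\Lambda,\eta$ and a bound for $\|a\|_{C^{1/2}}$.

**(F5)** [LV, Chapter II] As $Q\to1$, the $Q$-quasiconformal homeomorphisms of $\mathbb C$ fixing $0$ and $1$ converge to the identity, uniformly on compact sets and uniformly in the map.

We also use the isoperimetric inequality $L^2\ge4\pi|A|$, valid for all closed piecewise smooth curves.

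## 3. Proof of Theorem 1

### 3.1 Notation and the first Fourier mode

Parametrise a curve of turning number one with constant speed $\rho=L/2\pi$, so that $\gamma_x=\rho e^{i\theta}$. Let $\langle\cdot\rangle$ denote the mean over $x\in\mathbb R/2\pi\mathbb Z$. Write
$$\theta=x+a_0+\varphi,\qquad\varphi=\sum_{n\ne0}a_ne^{inx},\qquad u=\varphi_x=\rho\kappa-1=\sum_{n\ne0}c_ne^{inx}.$$
Thus $c_n=ina_n$ and $|c_{-n}|=|c_n|$. For $N\ge1$ define
$$r_N^2=\sum_{|n|\ge N}|c_n|^2,\qquad H_N=\sum_{|n|\ge N}|c_n|,$$
and put
$$r=r_1,\qquad U=H_1,\qquad W=\sum_{|n|\ge2}|a_n|.$$
Then $K_{osc}=4\pi^2r^2$. We use the constants
$$\alpha=\Big(\sum_{n\neq0}n^{-2}\Big)^{1/2}<1.82,\qquad\beta=\Big(\sum_{|n|\ge2}n^{-2}\Big)^{1/2}<1.14 .$$
By Cauchy–Schwarz, $W\le\beta r$.

**Lemma 6.** *If $r\le0.46$, then $|c_1|\le0.03$ and $|c_1|\le r_2^2/7.76$. Moreover, the distance along the curve between any two points is at most 25 times their Euclidean distance. In particular the curve is embedded.*

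*Proof.* The curve is closed, so $\langle e^{ix}e^{i\varphi}\rangle=0$. Hence
$$|c_1|=|a_{-1}|=\big|\langle e^{ix}(e^{i\varphi}-1-i\varphi)\rangle\big|\le\tfrac12\langle\varphi^2\rangle\le|c_1|^2+\tfrac18r_2^2 .$$
So $|c_1|(1-|c_1|)\le r_2^2/8<0.03\cdot0.97$. Since $|c_1|\le r/\sqrt2<\frac12$, both bounds on $c_1$ follow.

Consequently $\|\varphi\|_\infty\le0.06+\beta r\le0.59$. For $0<\ell\le\pi$,
$$|\gamma(x+\ell)-\gamma(x)|\ge\rho\big(2\sin(\ell/2)-0.59\,\ell\big)\ge\rho\ell\Big(\frac2\pi-0.59\Big)\ge\frac{\rho\ell}{25}.\qquad\square$$

### 3.2 The Lyapunov function

**Proposition 7.** *For every $p\ge1$, the quantity $re^W$ is non-increasing along (PF) on any time interval on which $r\le0.46$.*

*Proof.* If $r$ vanishes at some time, the curve is a circle from then on. So assume $r>0$.

**Step 1: the equations.** Put $m_n=n^{2p}$ and
$$v=(-1)^p\partial_x^{2p}u=\sum m_nc_ne^{inx}.$$
In the constant-speed parametrisation, $\gamma_t=\rho^{-2p-1}(w+iv)e^{i\theta}$ for some real function $w$. A time-dependent shift of $x$ arranges $\langle w\rangle=0$ and does not change any $|c_n|$.

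Let a dot denote $\rho^{d}\partial_t$. The identity $\gamma_{xt}=\gamma_{tx}$ gives
$$\dot\rho/\rho=w_x-(1+u)v,\qquad\dot\theta=v_x+(1+u)w. \tag{1}$$
Taking means in the first equation gives $\dot\rho/\rho=-\langle uv\rangle$. Therefore
$$w=\partial^{-1}v+q,\qquad q=\partial^{-1}(uv-\langle uv\rangle), \tag{2}$$
where $\partial^{-1}$ is the primitive with mean zero. Put $Z=\sum m_n|c_n|$, so that $\|v\|_\infty\le Z$.

**Step 2: the evolution of $r$.** By (1), (2) and integration by parts,
$$\begin{aligned}
r\dot r&=\langle uv_{xx}\rangle+\langle(u+\tfrac12u^2)w_x\rangle\\
&=-\sum(n^2-1)m_n|c_n|^2+\tfrac32\langle u^2v\rangle+\tfrac12\langle u^3v\rangle-\tfrac12r^2\langle uv\rangle .
\end{aligned}\tag{3}$$
Here $\langle uv\rangle\ge0$ and $|\langle u^3v\rangle|\le r^2UZ$. For $n\ge1$, Cauchy–Schwarz gives
$$\big|\widehat{u^2}(\pm n)\big|\le\sum_{0<j<n}|c_j||c_{n-j}|+2\sum_{j>n}|c_j||c_{j-n}|\le\tfrac12r^2+r\,r_{n+1}.$$
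Hence
$$\frac{\dot r}r\le\sum_{n\ne0}m_n\left[-\frac{(n^2-1)|c_n|^2}{r^2}+|c_n|\Big(\frac34+\frac{3r_{|n|+1}}{2r}+\frac U2\Big)\right]. \tag{4}$$

**Step 3: the evolution of $W$.** By (1) and (2), for $n\ne0$,
$$\dot a_n=-(n^2-1)m_na_n+\hat q(n)+\widehat{uw}(n).$$
Since $\langle(uv)^2\rangle^{1/2}\le rZ$, Cauchy–Schwarz gives
$$\sum_n|\hat q(n)|\le\alpha rZ,\qquad\sum_{|n|\ge2}|\hat q(n)|\le\beta rZ.$$
The convolution inequality in $\ell^1$ then gives
$$\sum_n|\widehat{uw}(n)|\le U\Big(\sum_{n\ne0}\frac{m_n|c_n|}{|n|}+\alpha rZ\Big).$$
The solution is smooth, so $W$ is locally Lipschitz in time and can be differentiated term by term almost everywhere. Thus, for almost every time,
$$\dot W\le\sum_{n\ne0}m_n|c_n|\Big(-|n|+\frac1{|n|}+\beta r+\frac U{|n|}+\alpha rU\Big). \tag{5}$$

Add (4) and (5), using $\beta r\le0.53$ and $\alpha r\le0.84$. We obtain
$$\frac{\dot r}{r}+\dot W\le\sum_{n\ne0}m_ne_n, \tag{6}$$
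where
$$e_n=-\frac{(n^2-1)|c_n|^2}{r^2}+|c_n|\left[1.28-|n|+\frac1{|n|}+\frac{3r_{|n|+1}}{2r}+\Big(1.34+\frac1{|n|}\Big)U\right].$$
The numbers $e_n$ do not involve $p$. We show that their tail sums are non-positive.

**Step 4: tail sums.** For $N\ge2$ put
$$S_N=\sum_{|n|\ge N}e_n,\qquad D_N=r^{-2}\sum_{|n|\ge N}(n^2-1)|c_n|^2.$$
We have $\sum_{|n|\ge2}(n^2-1)^{-1}=\frac32$, and $n^2-1\ge8$ for $|n|\ge3$. Hence
$$H_N^2\le\tfrac32r^2D_N,\qquad r_{N+1}^2\le\tfrac18r^2D_N .$$
With $r\le0.46$ these give
$$\frac{3r_{N+1}}{2r}H_N\le\frac{3\sqrt3}{8}\,rD_N\le0.3D_N,\qquad\Big(1.34+\frac1N\Big)H_N^2\le2.76\,r^2D_N\le0.6D_N .$$
Writing $U=H_N+(U-H_N)$, we get $S_N\le-0.1D_N+b_NH_N$, where
$$b_N=1.28-N+\frac1N+\Big(1.34+\frac1N\Big)(U-H_N).$$
By Lemma 6 and Cauchy–Schwarz,
$$U-H_N\le0.06+r\sqrt{2(N-2)}\le0.06+0.66\sqrt{N-2}.$$
So $b_2\le-0.22+1.84\cdot0.06<-0.1$. For $N\ge3$, the inequality $\sqrt{N-2}\le(N-1)/2$ gives
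$$b_N\le1.62-N+1.68\big(0.06+0.33(N-1)\big)\le1.17-0.44N<-0.1 .$$
We conclude that
$$S_N\le-0.1\,(D_N+H_N)\qquad(N\ge2). \tag{7}$$

**Step 5: the first mode and summation by parts.** Lemma 6 and $r_2^2\le r^2D_2/3$ give $|c_1|\le0.01D_2$. Also $U\le0.06+H_2$ and $|c_1|\le0.03$. Hence
$$e_1+e_{-1}\le2|c_1|(2.78+2.34U)\le2|c_1|(3+2.34H_2)\le0.06D_2+0.15H_2. \tag{8}$$
The $e_n$ decay rapidly, so summation by parts gives
$$\sum_{n\ne0}m_ne_n=(e_1+e_{-1})+m_2S_2+\sum_{N\ge3}(m_N-m_{N-1})S_N .$$
The sequence $m_N$ is increasing and $m_2\ge4$. By (7) and (8) the right side is non-positive, and (6) finishes the proof. $\square$

### 3.3 Conclusion

If $K_{osc}(\gamma_0)\le4$, then $r(0)\le1/\pi$, and
$$r(0)e^{W(0)}\le e^{1.14/\pi}r(0)\le1.44\,r(0)<0.459 .$$
Since $r\le re^W$, Proposition 7 and continuity show that $r(t)\le1.44\,r(0)<0.459$ on all of $[0,T)$. In particular $K_{osc}(t)\le2.1\,K_{osc}(0)$.

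By Lemma 6 every $\gamma(\cdot,t)$ is embedded. So $A>0$, and $L\ge\sqrt{4\pi A}$ is bounded below. Thus $\int\kappa^2ds=(K_{osc}+4\pi^2)/L$ is bounded. Facts (F2) and (F3) complete the proof of Theorem 1. $\square$

**Remark 8.** Take $u=a\cos2x+\frac{a^2}{40}\cos4x$. This defines a closed curve, because $\theta(x+\pi)=\theta(x)+\pi$. The right side of (3) is a linear combination of $4^p$ and $16^p$, and the coefficient of $16^p$ is $\frac{3a^4}{640}+O(a^6)$. In $\dot\rho/\rho$ the corresponding coefficient is $-\frac{a^4}{3200}$.

So for any fixed small $a\neq0$ and all large $p$, both $K_{osc}$ and the energy $K_{osc}+8\pi^2\log L$ of [PW] initially increase.

## 4. Proof of Theorem 4

In this section $\gamma(y,t)$ moves in the normal direction, as in (PF). Define
$$M(t)=\max_{0\le j\le2p}t^{(j+1)/d}\|\partial_s^j\kappa(\cdot,t)\|_\infty .$$
This quantity is continuous, vanishes at $t=0$, and is invariant under the scaling $\gamma\mapsto\lambda\gamma$, $t\mapsto\lambda^dt$. If $M\le\delta$ on $(0,t_*]$, then on that interval
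$$|\gamma_t|\le\delta t^{1/d-1},\qquad|\gamma(y,t)-\gamma(y,0)|\le d\delta t^{1/d},\qquad\big|\partial_t\log|\gamma_y|\big|=|\kappa\,\partial_s^{2p}\kappa|\le\frac{\delta^2}t. \tag{9}$$

**Lemma 9.** *Let $\Gamma\ni0$ be $(\varepsilon,1)$-flat, with the real axis as an approximating line in $B(0,1)$. Let $E\subset\Gamma\cap B(0,\Lambda)$ be connected and contain $0$. Then $|\operatorname{Im}z|\le C_\Lambda\varepsilon$ on $E$.*

*Proof.* Choose a maximal subset $X\ni0$ of $E$ whose points are at mutual distance at least $\frac14$. Its cardinality is bounded in terms of $\Lambda$. The open balls of radius $\frac14$ centred on $X$ cover $E$. Since $E$ is connected, each point of $X$ is joined to $0$ by a chain of distinct points of $X$ in which consecutive points satisfy $\frac14\le|z-z'|<\frac12$.

Let $\ell_z$ be the approximating line in $B(z,1)$. Consecutive points $z,z'$ both lie within $\varepsilon$ of both $\ell_z$ and $\ell_{z'}$. So these lines make an angle at most $C\varepsilon$. By induction along the chain, each $z\in X$ has $|\operatorname{Im}z|\le C_\Lambda\varepsilon$, and $\ell_z$ makes an angle at most $C_\Lambda\varepsilon$ with the real axis. The claim follows because $E\cap B(z,\frac14)$ lies within $\varepsilon$ of $\ell_z$. $\square$

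*Proof of Theorem 4.* If $M$ is bounded on $[0,T)\cap[0,\sigma^d]$, then $T>\sigma^d$ by (F2) and the monotonicity of $L$.

Suppose the theorem fails with $\varepsilon_0=k^{-2}$ and $C_0=k$ for every integer $k\ge2$. We then have solutions $\gamma_k$ with $(\varepsilon_k,\sigma_k)$-flat initial images, where $0<\varepsilon_k\le k^{-2}$, and first times $t_k\le\sigma_k^d$ at which $M=\delta_k:=k\varepsilon_k$.

Rescale so that $t_k=1$. The initial images are then $(\varepsilon_k,1)$-flat, $M\le\delta_k$ on $(0,1]$, and
$$\delta_k\to0,\qquad\varepsilon_k/\delta_k\to0.$$
Shift the parameter so that
$$\max_{0\le j\le2p}|\partial_s^j\kappa_k(0,1)|=\delta_k. \tag{10}$$
After a rigid motion, $\gamma_k(0,0)=0$ and the real axis approximates the initial image in $B(0,1)$. We regard $\gamma_k$ as periodic in $y\in\mathbb R$ and usually omit $k$.

**Step 1: local graphs.** Fix $\Lambda\ge1$ and $0<\eta<\frac12$. Constants $C$ may depend on $p,\Lambda,\eta$, and $k$ is taken large.

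Let $J$ be the parameter interval that extends for arclength $4\Lambda$ on each side of $y=0$ at time $1$. By (9), each side has length between $3\Lambda$ and $5\Lambda$ for $t\in[\eta,1]$. Also by (9), the connected set $\gamma(J,0)$ lies in $B(0,4\Lambda+1)$. Lemma 9 and (9) give
$$|\operatorname{Im}\gamma(y,t)|\le C\varepsilon+d\delta t^{1/d}\qquad(y\in J,\ 0\le t\le1). \tag{11}$$

For $t\in[\eta,1]$, the tangent turns by at most $C\delta$ along $\gamma(J,t)$. Applying (11) at the endpoints of $J$ shows that the tangent is everywhere within $C\delta$ of horizontal. Since $|\gamma(0,t)|\le d\delta$, the arc contains the graph of a smooth function $f(x,t)$ on $[-2\Lambda,2\Lambda]\times[\eta,1]$, with $|f|+|f_x|\le C\delta$. The flow is invariant under reversal of orientation, so we may assume that $x$ increases along the arc.

**Step 2: compactness.** On a graph, $\partial_s=(1+f_x^2)^{-1/2}\partial_x$ and $\kappa=(1+f_x^2)^{-3/2}f_{xx}$. By induction,
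$$\partial_s^j\kappa=(1+f_x^2)^{-(j+3)/2}\partial_x^{j+2}f+P_j(f_x,\dots,\partial_x^{j+1}f), \tag{12}$$
where $P_j$ is smooth, $P_j(0)=0$ and $DP_j(0)=0$. From $M\le\delta$ we obtain successively $|\partial_x^lf|\le C\delta$ for all $l\le d$.

The flow equation is $f_t=(-1)^p(1+f_x^2)^{1/2}\partial_s^{2p}\kappa$. So $g=f/\delta$ satisfies
$$g_t=(-1)^pa\,\partial_x^dg+F,$$
where
$$a=(1+f_x^2)^{-p-1},\qquad F=(-1)^p\delta^{-1}(1+f_x^2)^{1/2}P_{2p}(f_x,\dots,\partial_x^{d-1}f).$$
In particular, $g_t$ and $\partial_x^lg$ for $l\le d$ are bounded uniformly in $k$.

The difference $g(\cdot,t)-g(\cdot,t')$ is $O(|t-t'|)$ in $C^0$ and $O(1)$ in $C^d$. By interpolation it is $O(|t-t'|^{1/d})$ in $C^{d-1}$. Hence the functions $\partial_x^lg$, $l\le d-1$, are uniformly Lipschitz for the parabolic distance.

Since $P_{2p}$ vanishes to second order at $0$, it follows that $a\to1$ and $F\to0$ in $C^{1/2}$. By (F4), $g_t$ and $\partial_x^lg$, $l\le d$, are uniformly bounded in $C^{1/2}([-\Lambda,\Lambda]\times[2\eta,1])$.

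**Step 3: the limit.** For large $k$, the graphs obtained from different $(\Lambda,\eta)$ agree on their common domain, because they describe the arc through $y=0$. A diagonal subsequence of $g_k$ therefore converges locally uniformly on $\mathbb R\times(0,1]$, together with one time derivative and $d$ space derivatives. By (11) and $\varepsilon_k/\delta_k\to0$, the limit $G$ satisfies
$$G_t=(-1)^p\partial_x^dG,\qquad|G(x,t)|\le d\,t^{1/d}.$$
Since $\gamma_k(0,1)\to0$, (10) and (12) give
$$\max_{0\le j\le2p}|\partial_x^{j+2}G(0,1)|=1. \tag{13}$$

Let $\zeta$ be a Schwartz function, and define $\zeta^t$ by $\widehat{\zeta^t}(\xi)=e^{-(1-t)\xi^d}\hat\zeta(\xi)$. Because $G$ is bounded, a cutoff argument allows $\zeta^t$ as a test function in its equation. This shows that $\int G(x,t)\zeta^t(x)\,dx$ is constant for $t\in(0,1]$. The integral tends to $0$ as $t\to0$. Hence $G(\cdot,1)=0$, contradicting (13). $\square$

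The same estimates control self-intersections.

**Lemma 10.** *Suppose that $M\le1/(100d)$ on $(0,t_*]$. Suppose also that distances along $\gamma(\cdot,t_*)$ are at most 25 times Euclidean distances. Then $\gamma(\cdot,t)$ is embedded for all $t\in[0,t_*]$.*

*Proof.* Suppose $\gamma(y,t_0)=\gamma(y',t_0)$ for distinct $y,y'\in\mathbb R/2\pi\mathbb Z$. For $t\in[t_0,t_*]$, let $\ell(t)$ be the distance between these points along the curve, and let $\chi(t)$ be their Euclidean distance. The speed bound in (9) gives $\chi(t)\le t^{1/d}/50$.

At a time $t>0$, an arc of length at most $t^{1/d}$ turns by at most $1/(100d)$. Its chord is therefore at least half its length. It follows that $\ell(t_0)>t_0^{1/d}$, which is trivial if $t_0=0$. It also follows that $\ell(t)=t^{1/d}$ is impossible for $t>t_0$. By continuity,
$$\ell(t_*)>t_*^{1/d}\ge50\chi(t_*),$$
contradicting the hypothesis. $\square$

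## 5. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Constants depend only on $p$, and $\varepsilon$ is small depending on $p$.

**Step 1: smoothing.** Put $t_1=\varepsilon^d$. By Theorem 4, $T>t_1$ and $M\le C_0\varepsilon$ on $(0,t_1]$. By (9), points move by at most $dC_0\varepsilon^2\le\varepsilon$ during this time. Hence $\gamma_1=\gamma(\cdot,t_1)$ winds once around $0$ and satisfies
$$\big||\gamma_1|-1\big|\le2\varepsilon,\qquad|\kappa|\le C_0.$$

The periodic function $\psi=(|\gamma_1|^2-1)/2$ satisfies $|\psi|\le3\varepsilon$ and $|\psi_{ss}|\le1+2C_0$. By interpolation, $\psi_s^2\le C\varepsilon$. The polar angle $\vartheta$ of $\gamma_1$ therefore satisfies
$$\vartheta_s^2=\frac{|\gamma_1|^2-\psi_s^2}{|\gamma_1|^4}=1+O(\varepsilon).$$
As the winding number is one, $\vartheta_s=1+O(\varepsilon)$ and $\gamma_1$ is a polar graph traversed once. So its turning number is one, and
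$$L(t_1)=2\pi+O(\varepsilon),\qquad A=\pi+O(\varepsilon). \tag{14}$$
Distances along $\gamma_1$ are at most $\frac\pi2+O(\varepsilon)\le2$ times Euclidean distances. By Lemma 10, the solution is embedded on $[0,t_1]$.

**Step 2: a lifespan independent of $\varepsilon$.** Let $z$ be a point of $\gamma_1$. Any point of $\gamma_1$ in $B(z,R)$ is within arclength $2R$ of $z$. It is therefore within $2C_0R^2$ of the tangent line at $z$. Thus $\gamma_1$ is $(2C_0\sigma,\sigma)$-flat for every $\sigma>0$.

Fix $\sigma=\sigma(p)>0$ with $2C_0\sigma\le\varepsilon_0$ and $2C_0^2\sigma\le1/(100d)$. Apply Theorem 4 to the flow restarted at $t_1$. It shows that $T>t_1+\sigma^d$, and that the restarted flow has $M\le1/(100d)$ for a time $\sigma^d$.

**Step 3: reaching the range of Theorem 1.** By (F1), the isoperimetric inequality and (14),
$$\int_{t_1}^{t_1+\sigma^d}K_{osc}\,dt\le L(t_1)^d-(4\pi A)^{d/2}\le C\varepsilon .$$
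If $C\varepsilon\le4\sigma^d$, there is $t_2\in(t_1,t_1+\sigma^d]$ with $K_{osc}(t_2)\le4$. By Theorem 1, $\gamma(\cdot,t_2)$ flows to a circle. Lemmas 6 and 10 give embeddedness on $[t_1,t_2]$. $\square$

*Proof of Corollary 3.* Fix $\varepsilon=\min\{\varepsilon_1,1/100\}$.

**Case 1.** By (F5), choose $Q_p>1$ so that every $Q_p$-quasiconformal homeomorphism of $\mathbb C$ fixing $0$ and $1$ is within $\varepsilon/10$ of the identity on $\overline{B(0,2)}$. After a similarity, $f$ fixes $0$ and $1$. Then $\Gamma=f(S^1)$ lies in the required annulus and winds once around $0$.

To check flatness, let $z=f(\zeta)$ with $|\zeta|=1$, and let $0<R\le\varepsilon$. Since $|f(\zeta+1.2\varepsilon)-z|\ge\varepsilon$, there is $\lambda\in(0,1.2\varepsilon]$ with $|f(\zeta+\lambda)-z|=R$. The map
$$g(\xi)=\frac{f(\zeta+\lambda\xi)-z}{f(\zeta+\lambda)-z}$$
is $Q_p$-quasiconformal and fixes $0$ and $1$. So it is within $\varepsilon/10$ of the identity on $\overline{B(0,2)}$. In particular $g^{-1}(B(0,1))\subset B(0,1.1)$.

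Inside $B(0,1.1)$, the circle $(S^1-\zeta)/\lambda$ lies within $\lambda(1.1)^2/2\le0.73\varepsilon$ of its tangent line at $0$. Hence $\Gamma\cap B(z,R)$ lies within $0.83\varepsilon R$ of a line through $z$. The curve is therefore $\varepsilon$-round, and Theorem 2 applies.

**Case 2.** The map $z\mapsto ze^{h(\arg z)}$ takes $S^1$ to the curve. In logarithmic coordinates it is the shear $(\xi,\vartheta)\mapsto(\xi+h(\vartheta),\vartheta)$. It is therefore quasiconformal, with dilatation tending to $1$ as $\|h'\|_\infty\to0$. Case 1 applies.

**Case 3.** Normalise so that the unit disc is a largest inscribed disc, and let $R_o$ be the circumradius. Bonnesen's inequality [O] states that
$$\pi^2(R_o-1)^2\le L^2-4\pi A.$$
The right side is at most $4\pi^2R_o^2(I-1)$. So $R_o\to1$ as $I\to1$.

The curve is a polar graph $e^{h+i\vartheta}$ with $1\le e^h\le2R_o-1$. Its tangent lines are at distance $e^h(1+h'^2)^{-1/2}$ from $0$, and by convexity this distance is at least $1$. Hence $h'^2\le(2R_o-1)^2-1$. Case 2 applies when $I-1$ is small enough. We take $\eta_p$ to be the smaller of the two thresholds.

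**Large $I$ and $K_{osc}$.** Let $\mu=\varepsilon/40$, and consider the polar graph $e^{h+i\vartheta}$ with
$$h(\vartheta)=\mu\sum_{k=1}^N4^{-k}\cos(4^k\vartheta).$$
It lies in the required annulus and winds once around $0$.

For $0<\lambda\le1$, split the sum according to whether $4^k\le1/\lambda$. The low-frequency part has second derivative at most $4\mu/(3\lambda)$ in modulus. The rest is bounded by $4\mu\lambda/3$. So for each $\vartheta_0$ there is $b\in\mathbb R$ with
$$|h(\vartheta)-h(\vartheta_0)-b(\vartheta-\vartheta_0)|\le4\mu\lambda\qquad(|\vartheta-\vartheta_0|\le\lambda). \tag{15}$$

Let $z=e^{h(\vartheta_0)+i\vartheta_0}$ and $R\le\varepsilon$. Each point of the curve in $B(z,R)$ has the form $ze^\xi$, where
$$\xi=h(\vartheta)-h(\vartheta_0)+i(\vartheta-\vartheta_0),\qquad|\xi|\le1.1R.$$
Then $|e^\xi-1-\xi|\le0.7R^2$. By (15) with $\lambda=1.1R$, all these points lie within
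$$1.01\,(4.4\mu R+0.7R^2)\le\varepsilon R$$
of one line through $z$. So the curve is $\varepsilon$-round for every $N$.

The $L^1$ and $L^2$ norms of lacunary trigonometric sums are comparable [Z, Chapter V]. Hence $L\ge\frac12\int|h'|\,d\vartheta\ge c\mu\sqrt N$, while $A\le2\pi$. Thus $I\to\infty$ as $N\to\infty$. Finally,
$$L=-\int\gamma\cdot\gamma_{ss}\,ds\le2\int|\kappa|\,ds\le2\sqrt{K_{osc}+4\pi^2},$$
so $K_{osc}\to\infty$ as well. $\square$

## 6. Proof of Theorem 5

We may assume $\eta<1$. Start with the counterclockwise unit circle. Insert a small inner loop at $1$ and a small outer loop at $-1$, both symmetric about the real axis. They change the turning number by $+1$ and $-1$ respectively, so the new curve $\gamma_0$ has turning number one. If the loops are short enough, $\gamma_0$ winds once around the given annulus and $1<I(\gamma_0)<1+\eta$.

Parametrise it so that $\gamma_0(-y)=\overline{\gamma_0(y)}$, with $y=0$ and $y=\pi$ at the tips of the inner and outer loops. The unit tangent at $y=0$ is then $-i$. The points $\gamma_0(0)$ and $\gamma_0(\pi)$ are real, and $\gamma_0(0)>\gamma_0(\pi)$.

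By uniqueness, the symmetry persists under (PF). So $\gamma(0,t)$ and $\gamma(\pi,t)$ remain real. The unit tangent at $y=0$ remains purely imaginary, and by continuity it remains $-i$.

Suppose $T=\infty$. By (F3), the curve is eventually strictly convex and positively oriented. Its point with tangent $-i$ is then its unique leftmost point, so eventually $\gamma(0,t)<\gamma(\pi,t)$. Hence $\gamma(0,t_0)=\gamma(\pi,t_0)$ at some time $t_0$.

At that time the restriction of $\gamma$ to $[0,\pi]$ is a closed curve. By symmetry it has length $L(t_0)/2$ and signed area $A/2$. The isoperimetric inequality gives $L(t_0)^2/4\ge2\pi A$, that is, $I(t_0)\ge2$. But $I$ is non-increasing and $I(0)<2$. This contradiction shows that $T<\infty$. $\square$
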